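\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ft}{F^{t\textup{-ord}}}

\begin{document}

\title{Weight filtration via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dakin's formula expressing the Hodge and weight filtrations on $\scM(f^{-\alpha}):=\scO_X(*f)f^{-\alpha}$ through the $V$-filtration. We take vanishing cycles of the projection $\scM(f^{-\alpha})\to\scM(f^{-\alpha})/W_n$ and observe that the resulting morphism of mixed Hodge modules is the map appearing in the formula. The formula then follows from strictness. The argument applies to the localisation of any pure Hodge module.
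\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional complex manifold and let $f:X\to\bC$ be a holomorphic function, not necessarily reduced, whose zero set $Z$ is a hypersurface. Write $j:U\hookrightarrow X$ for the complement of $Z$. For each $\alpha\in\bQ$, the theory of mixed Hodge modules provides the left $\scD_X$-module $\scM(f^{-\alpha}):=\scO_X(*f)f^{-\alpha}$ with a Hodge filtration $F^H_\bullet$ and a weight filtration $W_\bullet$.

Both can be read off from the direct image under the graph embedding $i_f:X\to X\times\bC_t$,
\[i_{f,+}\scM(f^{-\alpha})=\bigoplus_{i\geq0}\scM(f^{-\alpha})\partial_t^i.\]
This module carries the filtration $\Ft_\bullet$ by degree in $\partial_t$ and the Kashiwara--Malgrange filtration $V^\bullet$ along $\{t=0\}$. The latter is refined by the \emph{kernel filtration}
\[K_lV^\gamma:=\{u\in V^\gamma\mid(\partial_tt-\gamma)^lu\in V^{>\gamma}\}.\]
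Juxtaposition of filtrations denotes intersection. For $\beta\in\bQ$, define
\[\psi_{-\beta}:i_{f,+}\scM(f^{-\alpha})\to\scM(f^{-\alpha-\beta})\,;\ m\partial_t^i\mapsto Q_i(\beta)\,mf^{-i-\beta},\]
where $Q_i(x):=x(x+1)\cdots(x+i-1)$ and $Q_0:=1$. In particular, $\psi_0$ takes the constant term of a polynomial in $\partial_t$.

Our purpose is to give a simpler proof of the main formula of Dakin's paper \cite{Dak25} (Theorem 1.6, stated in full in Section 3.2). It is the result on which his study of highest weights and generating levels, and his computations of examples, are based.

\begin{thm}[Theorem \ref{thmmain} below]\label{thmintro}
For all $\alpha\in\bQ$ and $k,l\in\bZ_{\geq0}$,
\[F_k^HW_{n+l}\scM(f^{-\alpha})=\psi_0\left(\Ft_kK_lV^0i_{f,+}\scM(f^{-\alpha})\right)=\psi_{-\alpha}\left(\Ft_kK_lV^\alpha i_{f,+}\scO_X(*f)\right).\]
\end{thm}

The formula without weights is due to Musta\c{t}\u{a} and Popa (\cite{MP20}, Theorem A$'$; see also \cite{Zha}, Proposition 3.1). Davis and Yang (\cite{DY25}, Corollary 1.2) recover it from a description of $V^\alpha$ as a limit of mixed Hodge modules, and point out that a weighted version follows. The formula without the Hodge filtration is proven for localisations of simple holonomic modules by L\H{o}rincz and Yang (\cite{LY26}, Proposition 1.2). The idea of describing the weights of $j_*$ by kernels of powers of a monodromy operator goes back to Beilinson and Bernstein \cite{BB93}.

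The closest earlier proofs are those of Olano and Dakin, which treat both filtrations together. Olano (\cite{Ola23}, Theorem A) takes $\alpha=1$ and $f$ reduced. He compares $\psi_{-1}$ with a morphism coming from the description of local cohomology as a cone. The two agree up to an automorphism of $\scO_X(*f)/\scO_X$, and he proves that all such automorphisms preserve both filtrations (\cite{Ola23}, Lemma 5.4). Dakin determines $V^0$ of every weight step, using a result of Saito on relative monodromy filtrations (\cite{Sai90}, Corollary 1.9) and the convolution formula for the monodromy filtration. A further argument then makes his description compatible with the Hodge filtration. That the map in the formula induces a morphism of mixed Hodge modules is deduced afterwards, as a corollary.

We argue in the opposite direction. Let $M$ be the mixed Hodge module in question and put $R:=M/W_nM$. As $R$ is supported on $Z$, it is its own module of vanishing cycles, and we check that the identification is given by $\psi_0$. Therefore $\psi_0$ modulo $W_n$ is just
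\[\phi_{f,1}(M\to R).\]
It is a morphism of mixed Hodge modules by functoriality, with no automorphism to control. So is its restriction to the kernel of $(\partial_tt)^l$, and the strictness of this restriction gives the theorem modulo $W_n$. On $W_n$ itself the theorem comes directly from Saito's axioms. In this way we never determine the $V$-filtration of the higher weight steps, we make no computation with relative monodromy filtrations, and no separate compatibility argument is needed.

Section \ref{secV} lists the standard properties of mixed Hodge modules that we assume, and derives two lemmas from them. Section \ref{secW} contains the argument just described, for the localisation of any pure Hodge module (Theorem \ref{thmgeneral}), and then specialises it to $\scM(f^{-\alpha})$. Our three lemmas are known in substance, and we include their proofs so that the whole argument is on the page.

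\section{Hodge filtrations via constant terms}\label{secV}

\noindent We work with Saito's mixed Hodge modules over $\bQ$ and with left $\scD$-modules. A script letter denotes the $\scD_X$-module underlying a mixed Hodge module. All assertions are local, and ``section'' means a germ at a fixed point of $X$.

\subsection{Prerequisites on mixed Hodge modules}

For a mixed Hodge module $P$ on $X$, we view $\scP_f:=i_{f,+}\scP=\bigoplus_{i\geq0}\scP\partial_t^i$ as a sheaf on $X$. The coordinate $t$ and a vector field $\delta$ on $X$ act by
\begin{equation}\label{eqaction}
t\cdot m\partial_t^i=fm\partial_t^i-im\partial_t^{i-1},\qquad
\delta\cdot m\partial_t^i=(\delta m)\partial_t^i-\delta(f)m\partial_t^{i+1}.
\end{equation}
We put $F_k^H\scP_f:=\bigoplus_i(F^H_{k-i}\scP)\partial_t^i$, which is the step usually indexed by $k+1$. The constant term map $\psi_0:\scP_f\to\scP$ is natural in $P$, preserves $F^H_\bullet$ and kills $\partial_t\scP_f$.

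Let $V^0\scD$ be the ring generated by $\scO_{X\times\bC}$, $\scD_X$ and $\partial_tt$. Then $V^\bullet\scP_f$ is the unique exhaustive, decreasing, discrete, left-continuous $\bQ$-indexed filtration by coherent $V^0\scD$-modules such that $tV^\gamma\subseteq V^{\gamma+1}$ with equality for $\gamma>0$, $\partial_tV^\gamma\subseteq V^{\gamma-1}$, and $\partial_tt-\gamma$ is nilpotent on $\gr_V^\gamma$. Since $\partial_tt$ is invertible on $\gr_V^\beta$ for all $\beta<0$, we have
\begin{equation}\label{eqdivide}
\partial_tt\,u\in V^\gamma\ \Longrightarrow\ u\in V^\gamma\qquad\text{for }\gamma\leq0.
\end{equation}

We assume the following basic properties from \cite{Sai88} and \cite{Sai90}. For a summary in terms of left modules, see \cite{Sai09}, Section 1.2 and the remarks following it.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Mixed Hodge modules form an abelian category, $P\mapsto\scP$ is exact and faithful, and morphisms are strict for $F^H_\bullet$ and $W_\bullet$. Each $W_iP$ is a subobject, and $\gr_i^WP$ is pure of weight $i$.

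\item\label{H2} The functors $P\mapsto V^\gamma\scP_f$ are exact, and $V^{>0}\scP_f=0$ if $P$ is supported on $Z$ (\cite{Sai88}, 3.1.5 and 3.1.3).

\item\label{H3} On $\scP_f$ one has $tF_k^HV^\gamma=F_k^HV^{\gamma+1}$ for $\gamma>0$, and $\partial_tF_{k-1}^H\gr_V^{\gamma+1}=F_k^H\gr_V^\gamma$ for $\gamma<0$ (\cite{Sai88}, 3.2.1).

\item\label{H4} There are exact functors $\psi_{f,1}$ and $\phi_{f,1}$ on mixed Hodge modules, the unipotent nearby and vanishing cycles, with underlying filtered modules $(\gr_V^1\scP_f,F^H_{\bullet-1})$ and $(\gr_V^0\scP_f,F^H_\bullet)$. Up to sign, $\partial_t$ and $t$ induce morphisms
\[\can:\psi_{f,1}P\to\phi_{f,1}P,\qquad\var:\phi_{f,1}P\to\psi_{f,1}P(-1).\]
Either composite is denoted by $N$. The twist $(-1)$ replaces $F^H_k$ by $F^H_{k+1}$ and raises weights by $2$.

\item\label{H5} If $P$ is pure of weight $w$, then $\phi_{f,1}P=\im\can\oplus\ker\var$, and the weight filtrations on $\psi_{f,1}P$ and $\phi_{f,1}P$ are the monodromy filtrations of $N$ centred at $w-1$ and $w$ respectively (\cite{Sai88}, 5.1.4 and 5.1.6).
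\end{enumerate}

Here the \emph{monodromy filtration centred at $c$} is the finite filtration $W_\bullet$ such that $NW_i\subseteq W_{i-2}$ and $N^r:\gr^W_{c+r}\to\gr^W_{c-r}$ is bijective for all $r\geq0$.

\begin{note}
Relative monodromy filtrations enter Saito's definition of the functors in \ref{H4}, but we do not use this description. The only weight filtrations that we take as known are those in \ref{H5}, which is part of the definition of a pure Hodge module.
\end{note}

\subsection{Constant terms and localisation}

The next two lemmas are essentially Saito's. Compare \cite{Sai88}, Section 3.2, and \cite{Sai09}, Section 2, where the constant term map and $\gr_V^0$ are already applied to the Hodge filtrations of $\scO_X(*f)$ and $\scO_X(*f)/\scO_X$.

\begin{lem}\label{lemconst}
Let $P$ be a mixed Hodge module on $X$ and let $k\in\bZ$.
\begin{enumerate}[label=\roman*)]
\item $F_k^H\scP=\psi_0(F_k^HV^0\scP_f)$. If $\can$ is surjective, then also $F_k^H\scP=\psi_0(F_k^HV^{>0}\scP_f)$.
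\item If $P$ is supported on $Z$, then $N=0$ on $\phi_{f,1}P$, and $\psi_0:\phi_{f,1}\scP=V^0\scP_f\to\scP$ is a bijection identifying both the Hodge and the weight filtrations.
\end{enumerate}
\end{lem}

\begin{proof}
i) The inclusions $\supseteq$ are clear. Given $m\in F_k^H\scP$, the section $u=m\partial_t^0$ lies in some $F_k^HV^\gamma$. If $\gamma<0$, then by \ref{H3} we can move $u$ into $F_k^HV^{>\gamma}$ by subtracting a section of $\partial_tF^H_{k-1}V^{\gamma+1}$, and this does not change $\psi_0(u)$. After finitely many steps $u\in F_k^HV^0$. If $\can$ is surjective, its strictness allows one more step, at $\gamma=0$.

ii) By \ref{H2}, $\phi_{f,1}\scP=V^0\scP_f$ is killed by $t$, so $N=0$. By \eqref{eqaction}, a section $\sum m_i\partial_t^i$ killed by $t$ satisfies $(i+1)m_{i+1}=fm_i$, and is therefore determined by $m_0$. Together with i), this shows that $\psi_0$ is a bijection identifying the Hodge filtrations. As $N=0$, \ref{H5} says that $\phi_{f,1}\gr_i^WP$ is pure of weight $i$ for every $i$. By exactness $W_i\phi_{f,1}P=\phi_{f,1}W_iP$, and $\psi_0$ maps this onto $W_i\scP$ by i).
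\end{proof}

\begin{lem}\label{lemloc}
Let $M$ be a mixed Hodge module on $X$ such that $f$ acts bijectively on $\scM$.
\begin{enumerate}[label=\roman*)]
\item $t:V^\gamma\scM_f\to V^{\gamma+1}\scM_f$ is bijective for all $\gamma$. In particular, $\var$ is an isomorphism.
\item A section of $V^0\scM_f$ lies in $F_k^H\scM_f$ as soon as its restriction to $U$ does.
\end{enumerate}
\end{lem}

\begin{proof}
i) By \eqref{eqaction}, $t$ acts on $\scM_f$ by a triangular matrix with $f$ on the diagonal, hence bijectively. This settles the case $\gamma>0$. If $\gamma\leq0$ and $tu\in V^{\gamma+1}$, then $u\in V^\gamma$ by \eqref{eqdivide}.

ii) The strictness of $\var$ and \ref{H3} give $F_k^HV^1=tF_k^HV^0+F_k^HV^{>1}=tF_k^HV^0$, and so $F_k^HV^r=t^rF_k^HV^0$ for all integers $r\geq1$. Let $u$ be a section as in the statement. The steps of $F^H_\bullet\scM_f$ are $\scO_{X\times\bC}$-coherent, so the Nullstellensatz gives $t^ru\in F_k^H\scM_f$ for some $r\geq1$. Thus $t^ru\in F_k^HV^r=t^rF_k^HV^0$, and we cancel $t^r$.
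\end{proof}

\section{Weight filtrations via vanishing cycles}\label{secW}

\noindent We first prove the formula for an arbitrary localisation, in terms of the Hodge filtration on $\scM_f$. We then translate it into the notation of the introduction.

\subsection{Localisations of pure Hodge modules}

We need one standard piece of linear algebra (compare \cite{Del80}, Section 1.6).

\begin{lem}\label{lemN}
Let $W_\bullet$ be the monodromy filtration, centred at $w+1$, of a nilpotent operator $N$. Then for all $l\geq0$,
\[\ker N^l\subseteq W_{w+l}\subseteq\ker N^l+\im N.\]
\end{lem}

\begin{proof}
By the definition of $W_\bullet$, the map $N^l$ is injective on $\gr_i^W$ for $i>w+l$, and $N^{l+1}$ maps onto $\gr_i^W$ for $i\leq w-l$. Hence $\ker N^l\subseteq W_{w+l}$ and $W_{w-l}\subseteq\im N^{l+1}$. For $a\in W_{w+l}$ we may therefore write $N^la=N^{l+1}b$, and then $a-Nb\in\ker N^l$.
\end{proof}

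\begin{thm}\label{thmgeneral}
Let $M$ be a mixed Hodge module on $X$ such that $f$ acts bijectively on $\scM$ and $M|_U$ is pure of weight $w$. Then for all $k\in\bZ$ and $l\in\bZ_{\geq0}$,
\[F_k^HW_{w+l}\scM=\psi_0\left(F_k^HK_lV^0\scM_f\right).\]
\end{thm}

\begin{proof}
Put $L:=W_wM$ and $R:=M/L$. Both $W_{w-1}M$ and $R$ are supported on $Z$. The former vanishes because $\scM$ has no $f$-torsion, so $L$ is pure of weight $w$. By \ref{H2}, $V^\gamma\scL_f=V^\gamma\scM_f$ for $\gamma>0$. Lemma \ref{lemloc}.i) thus gives an isomorphism
\[\var:\phi_{f,1}M\xrightarrow{\ \sim\ }\psi_{f,1}M(-1)=\psi_{f,1}L(-1)\]
commuting with $N$. By \ref{H5}, this has two consequences. First, the weight filtration on $\phi_{f,1}M$ is the monodromy filtration centred at $w+1$. Second, $\can$ is surjective for $L$, because $\var$ is injective on $\phi_{f,1}L\subseteq\phi_{f,1}M$. So by Lemma \ref{lemconst}.i),
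\begin{equation}\label{eqL}
F_k^H\scL=\psi_0(F_k^HV^{>0}\scM_f).
\end{equation}

Now apply $\phi_{f,1}$ to the projection $M\to R$. We get a surjective morphism of mixed Hodge modules $q:\phi_{f,1}M\to\phi_{f,1}R$. It kills $\im N$, as $N=0$ on the target. By Lemma \ref{lemN} and strictness for $W_\bullet$,
\[q(\ker N^l)=q(W_{w+l}\phi_{f,1}M)=W_{w+l}\phi_{f,1}R.\]
The restriction of $q$ to $\ker N^l$ is also a morphism of mixed Hodge modules, so strictness for $F^H_\bullet$ gives
\begin{equation}\label{eqR}
q(F_k^H\ker N^l)=F_k^HW_{w+l}\phi_{f,1}\scR.
\end{equation}
Identify $\phi_{f,1}\scR$ with $\scR$ by Lemma \ref{lemconst}.ii). Since $\psi_0$ is natural, $q$ becomes the map $[u]\mapsto\psi_0(u)\bmod\scL$. Moreover, $F_k^H\ker N^l$ is by definition the image of $F_k^HK_lV^0\scM_f$ in $\gr_V^0\scM_f$.

Finally, both sides of the asserted equality are submodules of $F_k^H\scM$. The right side contains $F_k^H\scL$ by \eqref{eqL}, and its image in $\scR$ is $F_k^HW_{w+l}\scR$ by \eqref{eqR}. The left side has the same two properties by \ref{H1}. As $F_k^H\scL$ is the kernel of $F_k^H\scM\to\scR$, the two sides are equal.
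\end{proof}

\subsection{The formula for $\scM(f^{-\alpha})$}

We use the usual realisation of $\scM(f^{-\alpha})$ inside Saito's theory (\cite{MP19}, Section 2). Choose $d\geq1$ with $d\alpha\in\bZ$, and let $p:\widetilde U=\{z^d=f\}\to U$ be the associated unramified cyclic cover. The mixed Hodge module $M:=j_*p_*\bQ^H_{\widetilde U}[n]$ has underlying module
\begin{equation}\label{eqsum}
\scM=\bigoplus_{a=0}^{d-1}\scM(f^{-a/d}).
\end{equation}
The summands are the eigenspaces of the deck group, so the decomposition is compatible with $F^H_\bullet$ and $W_\bullet$. One of them is $\scM(f^{-\alpha})$, which depends only on $\alpha$ modulo $\bZ$. Since $j_*$ is additive, the filtrations it inherits are those of the complex mixed Hodge module used in \cite{Dak25}.

\begin{thm}\label{thmmain}
For all $\alpha\in\bQ$ and $k,l\in\bZ_{\geq0}$,
\[F_k^HW_{n+l}\scM(f^{-\alpha})=\psi_0\left(\Ft_kK_lV^0i_{f,+}\scM(f^{-\alpha})\right)=\psi_{-\alpha}\left(\Ft_kK_lV^\alpha i_{f,+}\scO_X(*f)\right).\]
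\end{thm}

\begin{proof}
On $U$, the module $M$ is pure of weight $n$, with $F^H_{-1}\scM=0$ and $F^H_0\scM=\scM$. So $\Ft_k\scM_f$ consists exactly of the sections whose restriction to $U$ lies in $F_k^H\scM_f$, and Lemma \ref{lemloc}.ii) gives $F_k^HV^0\scM_f=\Ft_kV^0\scM_f$. Theorem \ref{thmgeneral} now yields the first equality for $\scM$, and hence for each summand in \eqref{eqsum}.

The second equality is a standard change of variable (\cite{Mal83}; \cite{MP20}, Section 2). Put $s:=-\partial_tt$. From $\partial_t^it^i=Q_i(-s)$ we get $m\partial_t^i=Q_i(-s)\cdot f^{-i}m$. Hence each section of $i_{f,+}\scM(f^{-\alpha})$ is uniquely of the form $\sum s^i\cdot g_if^{-\alpha}$ with $g_i\in\scO_X(*f)$. We denote it by $g(s)f^{s-\alpha}$, where $g(s)=\sum g_is^i$. In this notation $\Ft_\bullet$ is the filtration by the degree of $g$, and $\psi_{-\beta}$ sets $s=-\beta$. By \eqref{eqaction}, vector fields act by the chain rule and $t$ substitutes $s+1$ for $s$. The bijection
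\[\Phi:i_{f,+}\scM(f^{-\alpha})\to i_{f,+}\scO_X(*f)\,;\ g(s)f^{s-\alpha}\mapsto g(s+\alpha)f^s\]
therefore preserves $\Ft_\bullet$ and satisfies $\psi_{-\alpha}\Phi=\psi_0$ and $\Phi s=(s+\alpha)\Phi$. It commutes with $\scD_X$ and $t$, and so with $\scO_{X\times\bC}$, as $t-f$ is locally nilpotent. By Lemma \ref{lemloc}.i) and the identity $\partial_t=-st^{-1}$, the filtration $\Phi^{-1}(V^{\bullet+\alpha})$ has all the properties characterising $V^\bullet$. Thus $\Phi$ maps $\Ft_kK_lV^0$ onto $\Ft_kK_lV^\alpha$, and the second equality follows.
\end{proof}

The stronger statement that \cite{Dak25} mentions without proof after Theorem 1.6, namely a weighted form of the exact sequence of Davis and Yang (\cite{DY25}, Corollary 1.2), follows at once. Its unfiltered counterpart is \cite{LY26}, Proposition 1.2.

\begin{cor}
Write $V^0:=V^0i_{f,+}\scM(f^{-\alpha})$. For all $k,l\in\bZ_{\geq0}$, the sequence
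\[0\to\Ft_{k-1}K_{l+1}V^0\xrightarrow{\ s\ }\Ft_kK_lV^0\xrightarrow{\ \psi_0\ }F_k^HW_{n+l}\scM(f^{-\alpha})\to0\]
is exact.
\end{cor}

\begin{proof}
Surjectivity is Theorem \ref{thmmain}. A polynomial $u$ of degree at most $k$ in $s$ vanishes at $s=0$ exactly when $u=sv$, with $v$ unique and of degree at most $k-1$. By \eqref{eqdivide}, $sv\in K_lV^0$ if and only if $v\in K_{l+1}V^0$.
\end{proof}

\end{document}
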